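# THE "HOT SPOTS" PROBLEM IN PLANAR DOMAINS WITH A GIVEN NUMBER OF HOLES

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Divide the maximum of a second Neumann eigenfunction by its maximum on the boundary. The supremum of this ratio over planar domains with $k$ holes is $S\,(1-\kappa^2\log 4/k+O(k^{-2}\log^2k))$, where $\kappa$ is the first positive zero of $J_1'$ and $S=1/J_0(\kappa)$. With one hole the ratio is at most $9/5$, but the eigenfunction can have arbitrarily many local maxima above, and local minima below, all of its boundary values.

## 1. Introduction.

All domains in this article are bounded, planar and Lipschitz. A domain $D$ has $k$ holes if $\partial D$ has $k+1$ components. Let $\lambda=\lambda(D)$ be the second (i.e., the smallest positive) Neumann eigenvalue of the Laplacian, let $\varphi$ be a corresponding eigenfunction, and put
$$\rho(\varphi)=\sup_{D}\varphi\Big/\sup_{\partial D}\varphi .$$
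Let $H_k$ be the supremum of $\rho(\varphi)$ over all domains with at most $k$ holes and all their second eigenfunctions. We write $J_n$ for the Bessel functions, $\kappa=1.84118\ldots$ for the first positive zero of $J_1'$, and $S=1/J_0(\kappa)=3.1642\ldots$

**Theorem 1.1.** *(i) For every $k\ge1$ there is a piecewise smooth domain $D$ with exactly $k$ holes for which $\lambda$ is simple,*
$$\inf_D\varphi<\inf_{\partial D}\varphi\le\sup_{\partial D}\varphi<\sup_D\varphi,\tag{1.1}$$
*and, for a suitable sign of $\varphi$,*
$$\rho(\varphi)>S\Big(1+\frac{\kappa^2\log4}{k+1}+\frac{14}{(k+1)^3}\Big)^{-1}.\tag{1.2}$$

*(ii) The constant $\kappa^2\log 4$ is optimal. As $k\to\infty$,*
$$H_k=S\Big(1-\frac{\kappa^2\log 4}{k}+O\Big(\frac{\log^2k}{k^2}\Big)\Big).\tag{1.3}$$
*In particular, $H_k<S$ for every $k$.*

The right hand side of (1.2) exceeds $1.02$, $1.32$, $1.54$ and $2.2$ for $k=2,3,4$ and $10$. The next result concerns a single hole. It shows that topology restricts the height of interior hot spots but not their number.

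**Theorem 1.2.** *(i) For every $n\geq 1$ there is a piecewise smooth domain $D$ with one hole for which $\lambda$ is simple and each of the sets*
$$\{x\in D:\varphi(x)>\sup\nolimits_{\partial D}\varphi\},\qquad\{x\in D:\varphi(x)<\inf\nolimits_{\partial D}\varphi\}$$
*has at least $n$ components.*

*(ii) $H_1\le 9/5$.*

Rauch's "hot spots" conjecture of 1974 predicted that $\rho(\varphi)=1$. Burdzy and Werner [BW] found a counterexample with two holes, Bass and Burdzy [BB] found one satisfying (1.1), and Burdzy [B] obtained (1.1) with one hole. Burdzy's theorem is the case $n=1$ of Theorem 1.2 (i). He conjectured that at least one hole is needed. Recent preprints prove this for smooth domains [O] and for Lipschitz domains [Ba], so that $H_0=1$; we do not use these results. In higher dimensions there are starlike counterexamples [AB] and, if the dimension is large, convex ones [dD].

The size of the failure was first bounded by Steinerberger [St], and then by Mariano, Panzo and Wang [MPW]. The work closest to ours is that of de Dios Pont, Hsu and Taylor [DHT], who found the supremum of the ratio in every dimension. In the plane their theorem says that $\sup_kH_k=S$. Their examples are sieves in which the number of holes tends to infinity, and the theorem leaves open whether a fixed number of holes would suffice. As far as we know, $1<H_k\le S$ was all that had been proved for any specified $k\ge1$. Kleefeld [K] computed numerical examples with one hole and a ratio slightly above $1.001$. Miyamoto [M] constructed convex domains with many local maxima on the boundary.

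We do not determine $H_k$ exactly for any $k\ge1$. We give no numerical lower bound above $1$ for $H_1$, and $9/5$ is probably far from its true value. We expect that (1.2) is more accurate than (1.3) shows.

**Conjecture 1.3.** *$S/H_k=1+\kappa^2\log4/(k+1)+O(k^{-3})$.*

Here is the idea of the proofs. Our examples consist of a large body and a tiny cavity, joined by $N=k+1$ thin tapered tubes. The taper lets us tune the eigenvalue of the cavity and tubes to any value $\mu$ below the second eigenvalue of the body, however long the tubes are. In the body, $\varphi$ is then close to a multiple of the solution of $-\Delta u=\mu u$ with $N$ equal point sinks on the boundary. In the cavity, $-\varphi$ is described in the same way by $-\Delta w=1$. Both functions can be computed. A light resonator tuned just below the eigenvalue of a disc is also the idea behind the examples in [DHT]. Limits of thin tubes are classical; see [J] and [EP].

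For the upper bounds we start from the combination of Talenti's and Weinberger's inequalities used in [DHT]. The new step is a conformal map of a neighborhood of the hot region onto a slit cylinder. Because $\{\varphi<0\}$ is connected, each component of $\partial D$ produces at most one slit. The gaps between the slits force $D$ to have a definite amount of area outside the hot region. That equally spaced slits are the extreme case is an idea from Dubinin's work on dissymmetrization [Du]; we prove the estimate we need directly.

## 2. Proofs.

We identify $\mathbf R^2$ with $\mathbf C$. We write $B(x,r)$ for an open disc, $|G|$ for area, $\partial_n$ for the outward normal derivative, and $\vee,\wedge$ for maximum and minimum. Boundary conditions are understood in the weak sense.

Two standard facts will be used repeatedly. First, $\{\varphi>0\}$ and $\{\varphi<0\}$ are connected, by Courant's theorem [CH]. Second, let $x\in\overline G$, and suppose that $B(x,2s)$ lies in $G$ or in a chart where $\partial G$ is a Lipschitz graph. Let $v\in H^1(G\cap B(x,2s))$, with $\Delta v\in L^2$ and $\partial_nv=0$ on $\partial G\cap B(x,2s)$. Then $v$ is continuous up to this part of the boundary, and
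$$\sup_{G\cap B(x,s)}|v|\le C\big(s^{-1}\|v\|_2+s\|\Delta v\|_2\big).\tag{2.1}$$
The norms are taken over $G\cap B(x,2s)$, and $C$ depends only on the Lipschitz constant. This is the De Giorgi–Moser estimate after flattening and reflection; see [N].

Lemmas 2.1–2.4 concern the examples. Lemmas 2.5–2.7 give the upper bounds and are independent of them.

Fix $N\ge2$. A *marked domain* is a simply connected piecewise smooth domain $\Omega\ni0$ with $N$ distinct points $x_j\in\partial\Omega$, near which $\partial\Omega$ is $C^\infty$. We require that each ray $\{sx_j:s>1\}$ be perpendicular to $\partial\Omega$ at $x_j$ and disjoint from $\overline\Omega$. For $0<\mu<\lambda(\Omega)$, define $u=u_{\Omega,\mu}$ and $w=w_\Omega$ by
$$-\Delta u=\mu u,\quad\partial_nu=-\sum_j\delta_{x_j};\qquad-\Delta w=1,\quad\partial_nw=-\frac{|\Omega|}N\sum_j\delta_{x_j},\quad\int_\Omega w=0 .$$
This means that
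$$\int_\Omega ug=-\sum_j\chi(x_j),\qquad\int_\Omega wg=-\frac{|\Omega|}N\sum_j\chi(x_j).\tag{2.2}$$
In the first formula, $\chi$ is the Neumann solution of $-\Delta\chi-\mu\chi=g\in L^2$. In the second, $\chi$ is the Neumann solution of $-\Delta\chi=g$, and both $g$ and $\chi$ have mean zero.

The functions $u$ and $w$ are negative multiples of sums of Green functions. They belong to $L^2$, are continuous on $\overline\Omega\setminus\{x_1,\dots,x_N\}$, and tend to $-\infty$ at each $x_j$. Also $\mu\int u=N$, and
$$\frac{|\Omega|}N\,u=\frac1\mu+w+\mu(-\Delta-\mu)^{-1}w.\tag{2.3}$$
Since $w$ has mean zero, (2.1) shows that the last term is $O(\mu)$ uniformly on $\overline\Omega$ as $\mu\to0$.

We now join two marked domains $(\Omega,x_j)$ and $(\Omega',x_j')$. Fix $\mu\in(0,\lambda(\Omega))$ and $z_0\notin\overline\Omega$. After renumbering the $x_j'$, we can find smooth simple arcs $\gamma_j:[0,L]\to\mathbf C$ from $x_j$ to $z_0$, parametrized by length, with the following properties. They meet each other only at $z_0$ and meet $\overline\Omega$ only at their starting points. The arc $\gamma_j$ begins with a segment normal to $\partial\Omega$ and ends with a segment of the ray $\{z_0+sx_j':s\ge0\}$. A common length $L$ is obtained by adding detours.

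Next we choose a smooth function $\omega>0$ on $[0,L]$, constant near each endpoint, and a function $f$ such that
$$(\omega f')'=-\mu\omega f,\qquad f'>0\text{ on }[0,L],\qquad f(0)=0,\quad f(L)=1,\quad\omega(0)f'(0)=1.\tag{2.4}$$
To see that this is possible, note that $\omega=Le^{-\mu s^2/2}$ and $f=s/L$ satisfy (2.4). Change $\omega$ by a uniformly small amount to make it constant near the endpoints. Solve $f'=q/\omega$, $q'=-\mu\omega f$ with $f(0)=0$, $q(0)=1$. Then $q$ remains positive. Multiplying $f$ and $\omega$ by reciprocal constants restores $f(L)=1$.

Let $m=N\omega(L)f'(L)/\mu$. For small $\varepsilon>0$ define $\beta>0$ by $\beta^2|\Omega'|=m\varepsilon$, and put
$$\Omega'_\varepsilon=z_0+\beta\Omega',\qquad L_j=L-\beta|x_j'|,$$
$$T_j=\{\gamma_j(s)+i\varepsilon y\,\omega(s)\gamma_j'(s):\ -\varepsilon<s<L_j+\varepsilon,\ |y|<1/2\},$$
$$D_\varepsilon=\Omega\cup\Omega_\varepsilon'\cup T_1\cup\dots\cup T_N .$$
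For $s<0$ we continue $\gamma_j$ linearly and $\omega$ as a constant. Since $\varepsilon/\beta\to0$, for small $\varepsilon$ the set $D_\varepsilon$ is a piecewise smooth domain with exactly $N-1$ holes. For a small fixed $c_0$, the estimate (2.1) holds in $D_\varepsilon$ with $s=c_0\varepsilon$ and with $C$ independent of $\varepsilon$.

The *main part* of $T_j$ is given by $\varepsilon<s<L_j-\varepsilon$. We identify this interval affinely with $(0,L)$, which changes lengths by a factor $1+o(1)$. The two remaining pieces of $T_j\setminus(\Omega\cup\Omega'_\varepsilon)$ are its *mouths*. They have diameter $O(\varepsilon)$. Let $f_\varepsilon$ equal $f$ on the main parts, $0$ on $\Omega$ and the adjacent mouths, and $1$ on $\Omega'_\varepsilon$ and the adjacent mouths.

Let $G$ be $\Omega$ or $\Omega'_\varepsilon$. Let $A$ be either $D_\varepsilon\cap B(x,c_0\varepsilon)$, with $x$ in $G$ or an adjacent mouth, or the cross-section between such a mouth and the main part. For $v\in H^1(D_\varepsilon)$, the means $v_A$ and $v_G$ satisfy
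$$|v_A-v_G|\le C\log(1/\varepsilon)\,\|\nabla v\|_2 .\tag{2.5}$$
Indeed, $A$ is linked to $G$ by a chain of $O(\log(1/\varepsilon))$ uniformly Lipschitz sets whose diameters double. By the Poincaré and trace inequalities and scaling, consecutive means differ by at most $C\|\nabla v\|_2$.

**Lemma 2.1.** *As $\varepsilon\to0$ we have $\lambda(D_\varepsilon)\to\mu$. For small $\varepsilon$ this eigenvalue is simple, and it has an eigenfunction $\psi=\psi_\varepsilon$ with*
$$\|\psi-f_\varepsilon\|_{H^1(D_\varepsilon)}=o(\sqrt\varepsilon),\qquad\sup_{D_\varepsilon}|\psi-f_\varepsilon|\to0 .$$

**Proof.** Let $v_\varepsilon$ be bounded in $H^1(D_\varepsilon)$. Along a subsequence, the restrictions to $\Omega$ converge to some $v$, weakly in $H^1$ and strongly in $L^2$. The cross-sectional means in the main part of $T_j$, multiplied by $\sqrt\varepsilon$, are bounded in $H^1(0,L)$. We may assume that they converge weakly and uniformly to some $g_j$, and that $\sqrt\varepsilon\,(v_\varepsilon)_{\Omega'_\varepsilon}$ converges to a number $c$. By (2.5), $g_j(0)=0$ and $g_j(L)=c$. The Poincaré inequality on the cross-sections, the mouths and $\Omega'_\varepsilon$, together with lower semicontinuity, gives
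$$\lim\int v_\varepsilon^2=\int_\Omega v^2+\sum_j\int_0^L\omega g_j^2+mc^2,\qquad\liminf\int|\nabla v_\varepsilon|^2\ge\int_\Omega|\nabla v|^2+\sum_j\int_0^L\omega (g_j')^2 .$$

The forms on the right define the direct sum of the Neumann problem in $\Omega$ and a problem for $(g_1,\dots,g_N)$. By (2.4) and the choice of $m$,
$$\sum_j\int\omega (g_j')^2-\mu\Big(\sum_j\int\omega g_j^2+mc^2\Big)=\sum_j\int\omega f^2\big((g_j/f)'\big)^2 .$$
So the lowest eigenvalue of the second problem is $\mu$, and it is simple. Since $\mu<\lambda(\Omega)$, the first three eigenvalues of the direct sum are $0$, $\mu$ and some $\mu'>\mu$. Apply the preceding paragraph to the eigenfunctions of $D_\varepsilon$ and use the min-max principle. We find that $\liminf\lambda(D_\varepsilon)\ge\mu$ and that the lower limit of the third eigenvalue is at least $\mu'$.

For some $c_1>0$ we have $\int f_\varepsilon^2\sim c_1\varepsilon$ and $\int|\nabla f_\varepsilon|^2\sim\mu c_1\varepsilon$, while $\int f_\varepsilon=O(\varepsilon)$. Hence $\lambda(D_\varepsilon)\to\mu$, and this eigenvalue is simple for small $\varepsilon$. Let $\psi$ be the orthogonal projection of $f_\varepsilon$ on its eigenspace. The gap $\mu'>\mu$ gives $\|f_\varepsilon-\psi\|_2^2=o(\varepsilon)$. Therefore
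$$\|\nabla(f_\varepsilon-\psi)\|_2^2=\|\nabla f_\varepsilon\|_2^2-\lambda\|\psi\|_2^2=o(\varepsilon).$$

It follows that the cross-sectional means of $\psi-f_\varepsilon$ tend to $0$ in $H^1(0,L)$, hence uniformly. Its means over $\Omega$ and $\Omega_\varepsilon'$ also tend to $0$. By (2.1) and the Poincaré inequality, the oscillation of $\psi$ on every set $D_\varepsilon\cap B(x,c_0\varepsilon)$ is $O(\sqrt\varepsilon)$. These facts and (2.5) give the uniform convergence. $\square$

Put $u=u_{\Omega,\mu}$, $w=w_{\Omega'}$ and $w_\varepsilon(z)=w((z-z_0)/\beta)$. Extend $u$ by $-\infty$ outside $\overline\Omega$, and $w_\varepsilon$ by $-\infty$ outside $\overline{\Omega'_\varepsilon}$.

**Lemma 2.2.** *Let $\varphi=-\psi$. There are constants $b_\varepsilon\to1$ such that, for every real $c$, uniformly on $\overline{D_\varepsilon}$,*
$$\Big(\frac\varphi\varepsilon\vee0\Big)-(u\vee0)\to0,\qquad\Big(\frac{\psi-b_\varepsilon}{\mu\beta^2}\vee c\Big)-(w_\varepsilon\vee c)\to0 .$$

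**Proof.** Let $T=D_\varepsilon\setminus(\Omega\cup\Omega'_\varepsilon)$. Suppose that $\chi$ is bounded independently of $\varepsilon$, that $\|\chi\|_{H^1(T)}=O(\sqrt\varepsilon)$, and that $\chi=q_j(s)$ on the main part of $T_j$. Use Lemma 2.1 to replace $\psi$ by $f_\varepsilon$, which is constant on the mouths, and integrate by parts using (2.4). This gives
$$\int_T(\nabla\psi\cdot\nabla\chi-\lambda\psi\chi)=\varepsilon\sum_j\big[\omega f'q_j\big]_0^L+o(\varepsilon).\tag{2.6}$$

*The body.* For small fixed $r$ let $\Omega^r=\Omega\setminus\bigcup_j\overline{B(x_j,r)}$. Take $g$ supported in $\Omega^r$ with $\|g\|_2\le1$. Let $\chi$ be the Neumann solution of $-\Delta\chi-\lambda\chi=g$ in $\Omega$, where $\lambda=\lambda(D_\varepsilon)$. Near the marked points $\chi$ is bounded in $C^1$, uniformly in $g$ and $\varepsilon$.

Extend $\chi$ to $T_j$ by $\chi(x_j)(1-f_\varepsilon)$, except in the mouth adjacent to $\Omega$, where we interpolate with a bounded Lipschitz constant. Let $\chi=0$ in $\Omega'_\varepsilon$. Test the equation for $\psi$ with $\chi$. By (2.6), (2.2) and $\lambda\to\mu$,
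$$\int_\Omega g\,\varphi/\varepsilon=-\sum_j\chi(x_j)+o(1)=\int_\Omega gu+o(1),$$
uniformly in $g$. Thus $\varphi/\varepsilon\to u$ in $L^2(\Omega^r)$ for every $r$. By (2.1), the convergence is uniform on every $\overline{\Omega^r}$.

Take $r$ so small that $u<-1$ within distance $r$ of the marked points. For small $\varepsilon$, $\varphi$ is negative on the arcs $\Omega\cap\partial B(x_j,r)$. It is positive somewhere in $\Omega^r$, because $\int_\Omega u>0$. By Courant's theorem, $\varphi\le0$ in $D_\varepsilon\setminus\Omega^r$. This proves the first claim.

*The cavity.* Now let $g$ have mean zero, support in $(\Omega')^r$ and norm at most $1$. Let $\chi$ be the mean zero Neumann solution of $-\Delta\chi=g$ in $\Omega'$. Transfer $\chi$ to $\Omega'_\varepsilon$ and extend it by $\chi(x_j')f_\varepsilon$ to $T_j$ and by $0$ to $\Omega$. In the mouths adjacent to $\Omega'_\varepsilon$ we interpolate with Lipschitz constant $O(1/\beta)$. This adds $O(\varepsilon/\beta)=O(\sqrt\varepsilon)$ to the $H^1$ norm, so (2.6) applies.

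Let $\tilde\psi(z)=\psi(z_0+\beta z)$, which tends to $1$ uniformly on $\Omega'$. Since $\varepsilon\omega(L)f'(L)=\mu\beta^2|\Omega'|/N$,
$$\int_{\Omega'}g\tilde\psi=\lambda\beta^2\int_{\Omega'}\tilde\psi\chi-\mu\beta^2\frac{|\Omega'|}N\sum_j\chi(x'_j)+o(\varepsilon)=\mu\beta^2\Big(\int_{\Omega'}gw+o(1)\Big).$$
Choose $b_\varepsilon$ so that $(\tilde\psi-b_\varepsilon)/(\mu\beta^2)-w$ has mean zero on a fixed small disc about $0$. Then $b_\varepsilon\to1$, and this difference tends to $0$ in $L^2((\Omega')^r)$ for every small $r$. Its Laplacian $1-\lambda\tilde\psi/\mu$ also tends to $0$. By (2.1), the difference tends to $0$ uniformly on the closure of $(\Omega')^r$.

Fix a small $r<1/2$ such that $w<c-2$ within distance $r$ of the marked points. It remains to show that $\psi\le b_\varepsilon+\mu\beta^2c$ outside $z_0+\beta(\Omega')^r$.

Since $f'(L)>0$, we can fix $\ell>0$ such that $f(L-\ell)+\mu\ell^2<1$ and the tubes are straight and of constant width for $s>L-2\ell$. Let $W_j$ be the union of $\Omega'_\varepsilon\cap B(\gamma_j(L_j),r\beta)$ and the part of $T_j$ where $s>L-\ell$. Outside $\Omega'_\varepsilon\cup\bigcup_jW_j$ we have $\psi\le f(L-\ell)+o(1)$ by Lemma 2.1, which is enough.

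In $W_j$ let $\xi=s-L_j$ be the Cartesian coordinate along the axis of the tube, and put
$$v=\psi+\mu(\xi+r\beta)^2 .$$
Then $\Delta v=2\mu-\lambda\psi>0$. On the sides of the tube $\partial_n\xi=0$. On the rest of $\partial W_j\cap\partial D_\varepsilon$ we have $\partial_n\xi<0$ and $\xi+r\beta\ge0$. So $\partial_nv\le0$ on $\partial W_j\cap\partial D_\varepsilon$. By the maximum principle, $v$ is bounded in $W_j$ by its supremum over $\partial W_j\cap D_\varepsilon$.

This set consists of a cross-section and a circular arc. On the cross-section, $v\to f(L-\ell)+\mu\ell^2<1$. On the arc, $v\le b_\varepsilon+\mu\beta^2(c-2+4r^2+o(1))$. Hence $\psi\le v\le b_\varepsilon+\mu\beta^2c$ in $W_j$ for small $\varepsilon$. $\square$

The tubes remove from $\partial\Omega$ and $\partial\Omega'_\varepsilon$ only short arcs about the marked points. Therefore, for small $\varepsilon$,
$$\sup_{\partial D_\varepsilon}u=\sup_{\partial\Omega}u,\qquad\sup_{\partial D_\varepsilon}w_\varepsilon=\sup_{\partial\Omega'}w.\tag{2.7}$$

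The next two lemmas supply the marked domains.

**Lemma 2.3.** *Let $N\ge3$ and let $\Omega$ be the unit disc, marked at the $N$-th roots of unity. Then $w_\Omega(0)>\sup_{\partial\Omega}w_\Omega$. If $\mu<\lambda(\Omega)=\kappa^2$ is sufficiently close to $\kappa^2$, then $u=u_{\Omega,\mu}$ satisfies $u(0)>0$ and*
$$\frac{\sup_{\partial\Omega}u}{u(0)}<\frac1S\Big(1+\frac{\kappa^2\log4}N+\frac{14}{N^3}\Big)<1 .$$

**Proof.** Up to an additive constant, $w_\Omega=-|z|^2/4+N^{-1}\log|1-z^N|$. The first claim follows from $N^{-1}\log2<1/4$.

Let $\sigma=\sqrt\mu$. Separation of variables gives $u(0)=N/(2\pi\sigma J_1(\sigma))$ and
$$\frac{u(e^{i\theta})}{u(0)}=J_0(\sigma)-2\sigma J_1(\sigma)\sum_{j\ge1}a_{jN}\cos jN\theta,\qquad a_n=\frac{J_n(\sigma)}{\sigma J_n'(\sigma)}=\frac1{n-d_n},$$
where $d_n=\sigma J_{n+1}(\sigma)/J_n(\sigma)$. We have $d_n=\sigma^2/(2n+2-d_{n+1})$ and $d_n\to0$. Downward induction gives $0<d_n<1/2$ for $n\ge3$, and then $d_n\le\kappa^2/(2n+3/2)$. Thus
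$$0<a_n-\frac1n\le\frac{\kappa^2}{n(2n^2+3n/2-\kappa^2)}\le\frac{\kappa^2}{2n^3},\qquad n\ge3 .$$
Since $-2\sum_j(jN)^{-1}\cos jN\theta=(2/N)\log|1-e^{iN\theta}|\le N^{-1}\log4$, we obtain
$$\frac{\sup_{\partial\Omega}u}{u(0)}\le J_0(\sigma)+\sigma J_1(\sigma)\Big(\frac{\log4}N+\frac{\kappa^2}{N^3}\sum_{j\geq1}\frac1{j^3}\Big).$$
The equation $J_1'(\kappa)=0$ is equivalent to
$$\kappa J_1(\kappa)=\kappa^2J_0(\kappa).\tag{2.8}$$
Let $\sigma\to\kappa$ and note that $\kappa^4\sum j^{-3}<13.9$. Finally, $1+\kappa^2\log4/3+14/27<3.09<S$. $\square$

We say that a function $v$ on $\overline G$ *has $n$ peaks* if, for some $\eta>0$, the set $\{v>\sup_{\partial G}v-\eta\}$ has $n$ distinct components, each containing a point where $v>\sup_{\partial G}v+\eta$. This property is stable under uniformly small perturbations. It is unaffected by increasing affine changes of $v$, and by passing between $v$ and $v\vee c$ when $c<\sup_{\partial G}v$. It implies that $\{v>\sup_{\partial G}v\}$ has at least $n$ components.

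**Lemma 2.4.** *For every $n$ there is a marked domain $\Omega$ with $N=2$ such that $w_\Omega$ has $n$ peaks.*

**Proof.** Let $h(y)$ be $(1-y^2)^2$ times the Chebyshev polynomial of degree $2n+2$. Then $h$ is even and $h(\pm1)=h'(\pm1)=0$. There are points $-1<y_1<\dots<y_{2n-1}<1$ with $h(y_j)>0$ for odd $j$ and $h(y_j)<0$ for even $j$.

Write $z=x+iy$. Let $Q$ be the even real polynomial with $Q(iy)=h(y)$. On real polynomials, the map $p\mapsto\operatorname{Im}p(x+i)$ lowers positive degrees by exactly one and reverses parity, so it is onto. The polynomial $\operatorname{Im}Q'(x+i)$ is even and vanishes at $x=0$. Hence there is an odd real polynomial $P$ with
$$x\operatorname{Im}P'(x+i)=\operatorname{Im}Q'(x+i).$$
Similarly, there is an even real polynomial $Q_2$ with $\operatorname{Im}Q_2'=-\partial_y|P|^2/4$ on the line $y=1$. Put
$$w_1=\operatorname{Re}Q-x\operatorname{Re}P,\qquad w_2=\operatorname{Re}Q_2-|P|^2/4 .$$
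These polynomials are even in $x$ and in $y$, and their $y$-derivatives vanish for $y=\pm1$. Moreover,
$$-\Delta w_1=2\operatorname{Re}P',\qquad-\Delta w_2=|P'|^2,\qquad w_1(0,y)=h(y).$$

Fix $K$ larger than the degrees of $P$, $w_1$ and $w_2$. For large $a$ let
$$\Pi=(-a,a)\times(-1,1),\qquad\tau=a^{-K},\qquad Z(z)=z+\tau P(z).$$
As $a\to\infty$, $Z'\to1$ uniformly on a convex neighborhood of $\overline\Pi$, so $Z$ is univalent there. Let $\Omega=Z(\Pi)$, marked at $Z(\pm a)$. By symmetry and univalence, $Z(z)$ is real only for real $z$. Thus $\Omega$ is a marked domain.

The function $W=w_\Omega\circ Z$ satisfies $-\Delta W=|Z'|^2$ in $\Pi$, with equal sinks at $\pm a$. Hence
$$v=W+x^2/2-\tau w_1-\tau^2w_2$$
is harmonic, is even in both variables, and has zero normal derivative on the horizontal sides. On each vertical side its normal derivative is a measure of total mass zero and total variation $O(a)$. Expand $v$ in the functions $\cosh(\pi jx)\cos(\pi jy)$. After adding a constant to $W$, we get
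$$|v|\le Cae^{-\pi(a-|x|)}\qquad\text{for }|x|\le a-1.$$

For $|x|\le a/2$ this gives $v=o(\tau)$. Throughout $\Pi$ we have $\tau^2w_2=o(\tau)$ and, for large $a$, $\tau|w_1(x,y)-h(y)|\le x^2/8$. For $a/2\le|x|\le a-1$ we have $W=-x^2/2+O(a)$.

For $a-1\le|x|\le a$, the function $W+(a-|x|)^2$ is subharmonic. It has zero normal derivative on $\partial\Pi$ except at the sinks, where it tends to $-\infty$. Its maximum is therefore attained where $|x|=a-1$, and $W\le-a^2/2+O(a)$ in this region.

Altogether, uniformly on $\overline\Pi$,
$$W(x,y)\le\tau h(y)-x^2/4+o(\tau),\qquad W(0,y)=\tau h(y)+o(\tau).$$
It follows that $\sup_{\partial\Pi}W=o(\tau)$. For some $c>0$ and large $a$, we have $W(0,y_j)>c\tau$ for odd $j$, and $W<-c\tau$ on the whole segment $y=y_j$ for even $j$. So $W$ has $n$ peaks. $\square$

We turn to the upper bounds. Until the end of Lemma 2.7, $D$ is any domain with at most $N$ boundary components and $\varphi$ is any second eigenfunction. We normalize so that $|D|=\pi$ and $\sup_D\varphi=1$, and we assume that $M=\sup_{\partial D}\varphi<1$. Weinberger's inequality [W], which holds for domains of any connectivity, states that $\lambda\le\kappa^2$.

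Let $t\in(M\vee0,1)$ be a regular value of $\varphi$. The set $\{\varphi>t\}$ has finitely many components. They are smooth and their closures lie in $D$. Let $U$ be one of largest area, and define $r\in(0,1)$ by $|U|=\pi r^2$. Put
$$\Lambda(r)=\frac{\kappa J_1(\kappa r)}{rJ_0(\kappa r)}=\sum_{l\geq1}\frac{2\kappa^2}{j_l^2-\kappa^2r^2},$$
where $j_1=2.40\ldots<j_2<\cdots$ are the positive zeros of $J_0$. The function $\Lambda$ is increasing and convex on $[0,1]$. It satisfies $\Lambda(0)=\kappa^2/2$ and, by (2.8), $\Lambda(1)=\kappa^2$.

The next lemma is the argument of [DHT], applied to the components of $\{\varphi>t\}$.

**Lemma 2.5.** *We have $J_0(\kappa r)\le t$ and $\lambda\int_D(\varphi\vee0)\le2\pi t\Lambda(r)$. In particular, $M\ge J_0(\kappa)>0$.*

**Proof.** Let $G$ be a component of $\{\varphi>t\}$, of area $\pi s^2\leq\pi r^2$. Let $\mathcal G$ and $\mathcal G_*$ be the inverses of $-\Delta$ with Dirichlet conditions in $G$ and $B(0,s)$. By the Faber–Krahn inequality, their $L^2$ norms are at most $j_1^{-2}<\kappa^{-2}$. Hence $\varphi=t\sum_{n\ge0}\lambda^n\mathcal G^n1$ in $G$.

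Talenti's theorem [T] states that $(\mathcal Gg)^*\le\mathcal G_*g^*$ for bounded $g\ge0$, where the star denotes symmetric decreasing rearrangement. By induction, $(\mathcal G^n1)^*\le\mathcal G_*^n1$. So the supremum and the integral of $\varphi$ over $G$ are at most those of
$$t\sum_{n\geq 0}\kappa^{2n}\mathcal G_*^n1=t\,J_0(\kappa|x|)/J_0(\kappa s)$$
over $B(0,s)$.

For a component in which $\varphi$ reaches $1$, this gives $t\ge J_0(\kappa s)\ge J_0(\kappa r)$. The mean of $\varphi$ over any component is at most $2t\Lambda(s)/\kappa^2\le2t\Lambda(r)/\kappa^2$. Elsewhere, $\varphi\le t=2t\Lambda(0)/\kappa^2$. This proves the second inequality. The last one follows by letting $t\downarrow M\vee0$. $\square$

**Lemma 2.6.** *There are $F\in(0,2\pi t\Lambda(r)]$ and distinct points $\theta_1,\dots,\theta_N\in\mathbf R/F\mathbf Z$ with the following property. Let*
$$\mathcal C=(0,t)\times(\mathbf R/F\mathbf Z),\qquad\Sigma=(0,M]\times\{\theta_1,\dots,\theta_N\}.$$
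*Suppose that $v\in H^1(\mathcal C)$ is continuous on $\overline{\mathcal C}$, that $v(t,\cdot)\ge1$ and $v(0,\cdot)\le0$, and that $v\le0$ on $\Sigma$. Then*
$$\int_{\mathcal C}|\nabla v|^2\ge\frac{2\pi}{\log(1/r)} .$$

**Proof.** *Step 1. $U$ is a Jordan domain.* Suppose that $\varphi\ge0$ on some component $G$ of $\{x\in D:\varphi(x)<t\}$. Testing the equation with $(t-\varphi)\mathbf 1_G\in H^1(D)$ gives
$$-\int_G|\nabla\varphi|^2=\lambda\int_G\varphi(t-\varphi)\ge0 .$$
Then $\varphi$ is constant on $G$, which contradicts analyticity. So every component meets the connected set $\{\varphi<0\}$, and $\{\varphi<t\}$ is connected. Every component of $\mathbf C\setminus\overline U$ contains points close to $\partial U$, where $\varphi<t$. Hence $\mathbf C\setminus\overline U$ is connected.

*Step 2. A harmonic minorant.* Let $E$ be the closure of $\{\varphi<0\}$, which is a continuum. Let $V$ be the component of $\overline D\setminus E$ containing $\overline U$, and let $R=V\setminus\overline U$. By Step 1, $R$ is a connected, relatively open subset of $\overline D$. We have $\varphi\ge0$ on $V$, and $\varphi=0$ on the non-empty set $\overline V\setminus V\subset E$.

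In Steps 2–4 we identify $\overline D$ conformally with the closure of a domain bounded by circles, and we form its double across the boundary. Every boundary point of the double of $R$ lies on a non-degenerate continuum in the complement, so it is regular for the Dirichlet problem. We thus obtain a function $h$, continuous on $\overline R$ and harmonic in $R$, such that
$$h=t\text{ on }\partial U,\qquad h=0\text{ on }\overline V\setminus V,\qquad\partial_nh=0\text{ on }R\cap\partial D .$$
We have $0<h<t$ in $R$. Since $\varphi\ge0$ in $R$ and $\partial_n\varphi=0$, the even extension of $\varphi$ is superharmonic in the double of $R$. It has the same boundary values as $h$. Therefore $h\le\varphi$, and in particular
$$h\le M\quad\text{on }R\cap\partial D.\tag{2.9}$$

*Step 3. The conjugate function.* Let $F=\int_{\partial U}|\nabla h|$. Let $\gamma$ be a piecewise smooth Jordan curve in $R\cap D$, or a cross-cut of $D$ lying in $R$ whose endpoints are on the same component of $\partial D$. By planarity, $\overline D\setminus\gamma$ has two components. The connected set $E$ lies in one of them. The closure $G$ of the other is connected, contains $\gamma$ and misses $E$, so $G\subset V$. Either $\overline U\subset G$ or $\overline U\cap G=\emptyset$. Green's formula in $G\setminus\overline U$ shows that the flux of $h$ across $\gamma$ is $\pm F$ or $0$.

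The case of Jordan curves shows that the conjugate function $\tilde h:R\to\mathbf R/F\mathbf Z$ is well defined. Any two points of $R$ on the same component of $\partial D$ can be joined by a cross-cut in $R$. So $\tilde h$ takes at most one value on each component of $\partial D$. Choose distinct $\theta_1,\dots,\theta_N$ that include these values. Then $\Phi=(h,\tilde h)$ is a holomorphic map of $R$ into $\mathcal C$, and (2.9) gives $\Phi(R\cap\partial D)\subset\Sigma$.

*Step 4. Univalence.* Let $R'=\Phi^{-1}(\mathcal C\setminus\Sigma)$, an open subset of $D$. Since $h\in\{0,t\}$ on $\overline R\setminus R$, the map $\Phi:R'\to\mathcal C\setminus\Sigma$ is proper. Its target is connected, so all values are taken equally often, counting multiplicity. By Hopf's lemma, $\tilde h$ is strictly monotone along $\partial U$, with total increment $F$. Hence points near $\{t\}\times(\mathbf R/F\mathbf Z)$ are covered once. Thus $\Phi$ maps $R'$ conformally onto $\mathcal C\setminus\Sigma$.

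*Step 5. The estimates.* Let $\varphi_t=(\varphi\vee0)\wedge t$. For $\theta\notin\{\theta_1,\dots,\theta_N\}$, the function $\xi\mapsto\varphi_t(\Phi^{-1}(\xi,\theta))$ has limits $0$ and $t$ at the endpoints of $(0,t)$. By the Cauchy–Schwarz inequality and conformal invariance,
$$Ft\le\int_D|\nabla\varphi_t|^2=\lambda\int_D\varphi\varphi_t\le\lambda t\int_D(\varphi\vee0).$$
Lemma 2.5 now gives $F\le2\pi t\Lambda(r)$.

Given $v$, let $v_1$ equal $((v\circ\Phi)\vee0)\wedge1$ on $R$, $1$ on $\overline U$, and $0$ on $\overline D\setminus V$. This function is continuous on $\overline D$ and vanishes outside $R'\cup\overline U$, in particular on $\partial D$. It belongs to $H_0^1(D)$, and its Dirichlet integral is at most that of $v$. Symmetric decreasing rearrangement does not increase the Dirichlet integral [PS]. The function $v_1^*$ equals $1$ on $B(0,r)$ and vanishes outside $B(0,1)$, so its Dirichlet integral is at least $2\pi/\log(1/r)$. $\square$

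**Lemma 2.7.** *Let $\eta=1-M/t$, $A=N\eta/\kappa^2$ and $B=N(1-\eta)/\kappa^2$. Then*
$$N\log(1/r)\ge A+\log4-4e^{-A}-4e^{-B/2},\tag{2.10}$$
$$\frac1{\log(1/r)}\le\Lambda(r)+\frac{2N}{\pi^2}\log\frac1{\sin(\pi\eta/2)}.\tag{2.11}$$

**Proof.** We will rescale $\mathcal C$ in two ways; this does not change Dirichlet integrals. In each case $d$ denotes the distance from the angular coordinate to the nearest $\theta_j$, and $2l_1,\dots,2l_N$ are the gaps between consecutive $\theta_j$.

For (2.10), rescale so that the circumference is $2\pi N$, and put the tips of the slits at $x=0$. The cylinder becomes $-B'<x<A'$, where $A'=2\pi N(t-M)/F$ and $B'=2\pi NM/F$. Since $F\le2\pi t\kappa^2$, we have $A'\ge A$ and $B'\ge B$.

For $\zeta=e^{x+iy}$ define $g(x,y)\ge0$ by $\cosh g=|\zeta|+|\zeta-1|$. This is the Green function of $\mathbf C\setminus[0,1]$ with pole at infinity. It vanishes when $y=0$ and $x\le0$, and $\partial_yg(x,\pi)=0$. Its Dirichlet integral over $\{g<c\}$ in the $\zeta$-plane is $2\pi c$. Moreover,
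$$|\nabla g(x,y)|^2=|\zeta|/|\zeta-1|,$$
which decreases in $y\in[0,\pi]$. Consequently the function
$$I(l)=\int_0^l\int_{-B'}^{A'}|\nabla g|^2(x,y\wedge\pi)\,dx\,dy$$
is concave.

Define positive numbers $g_0,g_1,g_2$ by
$$\cosh g_0=1+2e^{-B'},\qquad\cosh g_1=2e^{A'}-1,\qquad\cosh g_2=2e^{A'}+1 .$$
Then $g\le g_0$ for $x=-B'$, $g\ge g_1$ for $x=A'$, and $g\le g_2$ for $x\le A'$. Since $\sum l_j=\pi N$, the Dirichlet integral of $g(x,d\wedge\pi)$ over the cylinder is
$$2\sum_jI(l_j)\le2NI(\pi)\le2\pi Ng_2 .$$
If $g_1>g_0$, Lemma 2.6 applied to $v=(g(x,d\wedge\pi)-g_0)/(g_1-g_0)$ gives
$$N\log(1/r)\ge(g_1-g_0)^2/g_2\ge2(g_1-g_0)-g_2 .$$
If $g_1\le g_0$, the resulting inequality is trivial. Finally,
$$g_0\le2e^{-B'/2},\qquad g_2\le\log(4e^{A'}+2)\le A'+\log4+\tfrac12e^{-A'},$$
$$g_1\ge\log(4e^{A'}-3)\ge A'+\log4-e^{-A'}\log4 .$$
This proves (2.10) with $A',B'$ in place of $A,B$. Its right hand side is increasing in both variables, so (2.10) follows.

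For (2.11), rescale the cylinder to $0<x<\pi/2$. Its circumference is then $\pi F/(2t)$, and the slits end at $\alpha=\pi(1-\eta)/2$. The function $\zeta(z)=\arccos(\cos z/\cos\alpha)$ maps the half-strip $\{0<x<\pi/2,\ y>0\}$ conformally onto itself. Its real part is $0$ on the side $x=0$ and on the segment $[0,\alpha]$, and it is $\pi/2$ on the side $x=\pi/2$. As $y\to\infty$, we have $\zeta(z)=z+i\log(1/\cos\alpha)+o(1)$.

Now let $I(l)$ be the Dirichlet integral of $\operatorname{Re}\zeta$ over $(0,\pi/2)\times(0,l)$. It equals the area of the image of this rectangle, so $I(l)-\pi l/2\to(\pi/2)\log(1/\cos\alpha)$. By the Cauchy–Schwarz inequality, $I'(l)\ge\pi/2$. Hence $I(l)\le(\pi/2)(l+\log(1/\cos\alpha))$ for all $l$. Lemma 2.6 applied to $v=(2/\pi)\operatorname{Re}\zeta(x+id)$ gives
$$\frac{2\pi}{\log(1/r)}\le\frac8{\pi^2}\sum_jI(l_j)\le\frac Ft+\frac{4N}\pi\log\frac1{\cos\alpha}.$$
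Since $F/t\le2\pi\Lambda(r)$, this implies (2.11). $\square$

**Proof of Theorem 1.2.** (i) Take both $\Omega$ and $\Omega'$ to be the marked domain of Lemma 2.4. By (2.3), we can fix $\mu>0$ so small that $u=u_{\Omega,\mu}$ has $n$ peaks and $\sup_{\partial\Omega}u>0$. For small $\varepsilon$, the domain $D_\varepsilon$ has one hole and, by Lemma 2.1, a simple second eigenvalue. Apply Lemma 2.2 with $c<\sup_{\partial\Omega'}w$, and use (2.7). Both $\varphi$ and $-\varphi$ have $n$ peaks on $\overline{D_\varepsilon}$ when $\varepsilon$ is small. This proves (i).

(ii) Let $N=2$ and suppose that $M\le5/9$. Choose a regular value $t\in(0.585,0.586)$. Then $\eta>1/20$, and (2.11) gives
$$\frac1{\log(1/r)}-\Lambda(r)\le\frac4{\pi^2}\log\frac1{\sin(\pi/40)}<1.04 .\tag{2.12}$$
The power series of $J_0$ and $J_1$ give $J_0(0.74\kappa)=0.5870\ldots$ and $\Lambda(0.74)=2.267\ldots$ Since $J_0(\kappa r)\le t$, we have $r>0.74$.

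On $[0.74,1)$ the derivative of $1/\log(1/r)$ exceeds $11$, so $1/\log(1/r)\ge3.32+11(r-0.74)$. By convexity and $\Lambda(1)=\kappa^2<3.4$, we have $\Lambda(r)\le2.27+5(r-0.74)$. The left hand side of (2.12) is therefore at least $1.05$, a contradiction. Hence $\rho(\varphi)=1/M<9/5$. $\square$

**Proof of Theorem 1.1.** (i) For $k=1$ the right hand side of (1.2) is less than $1$, so the claim follows from Theorem 1.2 (i).

For $k\ge2$ let $N=k+1$. Take both $\Omega$ and $\Omega'$ to be the marked disc of Lemma 2.3, with $\mu$ as in that lemma. For small $\varepsilon$, the domain $D_\varepsilon$ has $k$ holes and a simple second eigenvalue. By Lemma 2.2 and (2.7),
$$\varphi(0)/\varepsilon\to u(0),\qquad\sup_{\partial D_\varepsilon}\varphi/\varepsilon\to\big(\sup_{\partial\Omega}u\big)\vee0 .$$
Here we used that $\sup_{\partial D_\varepsilon}\varphi>0$, by Lemma 2.5. Lemma 2.3 now gives (1.2) and the last inequality in (1.1).

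Since $w(0)>\sup_{\partial\Omega'}w$, the second claim of Lemma 2.2 gives $\varphi(z_0)<\inf_{\partial D_\varepsilon}\varphi$ for small $\varepsilon$. This is the first inequality in (1.1).

(ii) The lower bound in (1.3) follows from (1.2). For the upper bound let $N=k+1$ be large, and normalize $D$ and $\varphi$ as in Lemma 2.5. We may assume that $M<1/2$, since otherwise $\rho(\varphi)\le2$. By Sard's theorem there is a regular value $t<1$ for which $\eta=1-M/t$ satisfies
$$\kappa^2\,\frac{\log N}N<\eta<2\kappa^2\,\frac{\log N}N .$$
In (2.10) we then have $e^{-A}\le1/N$ and, for large $N$, $e^{-B/2}\le1/N$. Thus $\log(1/r)\ge s$, where
$$s=\frac\eta{\kappa^2}+\frac{\log4}N-\frac8{N^2}.$$
By Lemma 2.5, Taylor's formula and (2.8),
$$\begin{aligned}M=(1-\eta)t&\ge(1-\eta)J_0(\kappa e^{-s})\\&=J_0(\kappa)(1-\eta)\big(1+\kappa^2s+O(s^2)\big)\\&=\frac1S\Big(1+\frac{\kappa^2\log4}N+O\Big(\frac{\log^2N}{N^2}\Big)\Big),\end{aligned}$$
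with absolute constants. Since $\rho(\varphi)=1/M$, this proves (1.3). It follows that $H_k<S$ for large $k$. As $H_k$ is non-decreasing in $k$, the same holds for every $k$. $\square$
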